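\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Monotonicity Formula for Planar Minimizers of a Constrained $Q$-tensor Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauman and Phillips proved that planar minimizers of $Q$-tensor energies with a singular bulk potential are H\"older continuous up to the boundary. For a model containing the cubic elastic term, they also proved that minimizers are smooth and that their eigenvalues lie strictly inside the physical range. We give short proofs of these theorems. Every comparison function is a convex combination involving the mean of the minimizer over a closed curve, and the estimates come from the inequalities of Jensen and Wirtinger. The result on eigenvalues follows from a monotonicity formula for the mean energy on disks.
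\end{abstract}

\section{Introduction}

In this paper we give elementary proofs of the regularity and physicality theorems of Bauman and Phillips \cite{BP1} for a constrained model of nematic liquid crystals. Let $\Omega\subset\bR^2$ be a bounded $C^2$ domain. The order parameter $Q$ takes values in the space $\sS_0$ of symmetric traceless $3\times3$ matrices, with inner product $P\cdot Q=\operatorname{tr}(PQ)$. The physical states form the open convex set
\[
\sM=\{Q\in\sS_0:\ \text{all eigenvalues of $Q$ lie in }(-\tfrac13,\tfrac23)\},
\]
on which $|Q|\le1$. For an open set $G\subset\Omega$ the energy is
\begin{equation}\label{energy}
\sF(Q;G)=\int_G[f_e(Q,\nabla Q)+f_b(Q)]\,dx .
\end{equation}

The bulk density is modeled on the singular potential of \cite{KKLS,BM}. We assume that $f_b=+\infty$ off $\sM$ and that
\begin{equation}\label{bulk}
f_b(Q)=f(Q)-\kappa|Q|^2+b_0\ge0\qquad\text{on }\sM .
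\end{equation}
Here $\kappa\ge0$ and $b_0$ are constants, $f\in C^\infty(\sM)$ is convex, and $f(Q)\to\infty$ as $Q\to\partial\sM$. The elastic density is only assumed to be continuous and to satisfy
\begin{equation}\label{growth}
\alpha_1|D|^2-M_1\le f_e(Q,D)\le\alpha_2|D|^2+M_2
\qquad\text{for }Q\in\oM,\ D\in\sS_0^2,
\end{equation}
with $\alpha_1,\alpha_2>0$ and $M_1,M_2\ge0$. For boundary values we take
\begin{equation}\label{data}
Q_0\in C^{0,1}(\partial\Omega;\oM)\quad\text{with}\quad\int_{\partial\Omega}f_b(Q_0)\,ds<\infty .
\end{equation}
We call $Q\in H^1(G;\oM)$ a \emph{finite energy local minimizer on $G$} if $\sF(Q;G)<\infty$ and $\sF(Q;G)\le\sF(V;G)$ whenever $V\in H^1(G;\oM)$ and $V-Q\in H^1_0(G;\sS_0)$. This property passes to open subsets of $G$.

The three theorems below are Theorems 1--3 of \cite{BP1}. The first two are proved together in Section 2. We write $\sF^+=\max(\sF,0)$.

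\begin{theorem}
Let $0<r<r_0$, and let $Q$ be a finite energy local minimizer on a disk $B_{4r}=B_{4r}(o)\subset\Omega$. Then
\[
\|Q\|_{C^\sigma(\overline B_r)}\le c\,r^{-\sigma}\sqrt{\sF^+(Q;B_{2r})+1},
\]
where $\sigma\in(0,1)$ and $c$ depend only on $r_0$ and the constants in \eqref{bulk} and \eqref{growth}.
\end{theorem}

\begin{theorem}
Let $o\in\partial\Omega$, $B_s=B_s(o)$ and $0<r\le r_1$. Let $Q$ be a finite energy local minimizer on $\Omega\cap B_{4r}$ with $Q=Q_0$ on $\partial\Omega\cap B_{4r}$. Then
\[
\|Q\|_{C^\sigma(\overline{\Omega\cap B_r})}\le c\,r^{-\sigma}\sqrt{\sF^+(Q;\Omega\cap B_{2r})+1},
\]
where $\sigma\in(0,1)$ and $c$ depend only on $\Omega$, $r_1$, $Q_0$ and the constants in \eqref{bulk} and \eqref{growth}.
\end{theorem}

In \cite{BP1} these bounds are written with $\sF$ in place of $\sF^+$. The two agree once $M_1$ is added to $f_e$, which does not change the minimizers. Some such convention is needed, since \eqref{growth} allows $\sF+1\le0$.

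From now on a minimizer is identified with its continuous representative, and
\[
\Lambda(Q)=\{x:\ Q(x)\in\partial\sM\}
\]
denotes the set where it is not physical. In Section 3 we study this set for the density
\begin{equation}\label{model}
f_e(Q,\nabla Q)=L_1|\nabla Q|^2+L_4\,\varepsilon_{lkj}Q_{li}Q_{ki,x_j}+L_5\,Q_{lk}Q_{ij,x_l}Q_{ij,x_k}.
\end{equation}
Repeated indices are summed, $\varepsilon_{lkj}$ is the Levi--Civita symbol, and $Q_{ij,x_3}=0$. The constant $L_4$ is arbitrary, and
\begin{equation}\label{elliptic}
L_1-\tfrac13L_5>0\ \text{ if }L_5\ge0,\qquad L_1+\tfrac23L_5>0\ \text{ if }L_5<0 .
\end{equation}

\begin{theorem}
Assume \eqref{model} and \eqref{elliptic}, and let $Q$ be a finite energy local minimizer on a disk $B\subset\Omega$. Then $\Lambda(Q)\cap B=\emptyset$ and $Q\in C^\infty(B)$.
\end{theorem}

The idea of the proof is easiest to see for the energy $\int[|\nabla Q|^2+g(Q)]\,dx$ with $g$ convex. Let $P$ be the mean of $Q$ on $\partial B_r$. Moving $Q$ slightly toward the constant $P$ inside $B_r$ gives the first inequality below, and the inequalities of Jensen and Wirtinger give the second:
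\begin{align*}
\int_{B_r}[2|\nabla Q|^2+g(Q)]\,dx
&\le\pi r^2g(P)+2\int_{\partial B_r}\partial_\nu Q\cdot(Q-P)\,ds\\
&\le\frac r2\int_{\partial B_r}[2|\nabla Q|^2+g(Q)]\,ds .
\end{align*}
Both classical inequalities produce the same factor $r/2$, which is exactly what makes the mean of $2|\nabla Q|^2+g(Q)$ over $B_r$ nondecreasing in $r$. Hence $|\nabla Q|$ and $g(Q)$ are both bounded at the center. For \eqref{model}, Theorem 1 shows that the additional terms have relative size $O(r^\sigma)$, and such errors do not affect the conclusion.

Ball and Majumdar \cite{BM} treated physicality for $f_e=L_1|\nabla Q|^2$, and Evans, Kneuss and Tran \cite{EKT} proved partial regularity for general singular energies. In \cite{BP1}, Theorems 1 and 2 are proved by harmonic replacement and hole filling, with a barrier construction at the boundary. Theorem 3 is then proved by replacements with frozen coefficients and an iteration, repeated finitely many times to raise the Morrey exponent. Bauman and Phillips \cite{BP2} later extended physicality to the elastic terms with coefficients $L_2$ and $L_3$. That proof starts from Theorem 1, establishes an $H^2$ estimate by difference quotients, and tests the equation with second derivatives. Liu and Xu \cite{LX} recently proved planar physicality for a related gradient flow, using $Q\in H^2$ and $f(Q)\in H^1$. The proofs given here need no elliptic replacements, no iteration of decay estimates, and no second derivatives until physicality is known. They do not cover the $L_2$, $L_3$ extension of Theorem 3, and we do not revisit the supplementary results of \cite{BP1} (Corollary 2 and the $n$-dimensional Theorem 4).

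Several ingredients are borrowed. Deriving H\"older continuity in the plane from an extension of the values on a circle goes back to Morrey \cite{M}, and \eqref{quasi} below is a quasi-minimality property in the sense of \cite{GG}. Piccinini and Spagnolo \cite{PS} combined subtraction of the circular mean with the sharp Wirtinger inequality to find optimal H\"older exponents for linear equations. Variations by convex combinations appear in \cite{EKT}, and variations directed toward a constant appear in \cite{BP2}. Normalizing the coefficients at a point, and excluding $\Lambda(Q)$ by bounding the means of the potential, are taken from \cite{BP1}. Our contribution is to match the Piccinini--Spagnolo computation with Jensen's inequality, so that one formula controls the gradient and the singular potential together.

\section{H\"older Continuity}

Set $g(Q)=f_b(Q)+\kappa|Q|^2$. This function is convex, continuous from $\sS_0$ to $[0,\infty]$, and finite exactly on $\sM$. For $V\in H^1(G;\oM)$ put
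\[
e(V)=1+2|\nabla V|^2+g(V).
\]
By \eqref{bulk} and \eqref{growth} there are positive constants $c_0,c_1,c_2$ such that
\begin{equation}\label{compare}
c_1e(V)\le f_e(V,\nabla V)+f_b(V)+c_0\le c_2e(V).
\end{equation}
So a finite energy local minimizer $Q$ on $G$ has $e(Q)\in L^1(G)$ and satisfies, with $K=c_2/c_1$,
\begin{equation}\label{quasi}
\int_Ue(Q)\,dx\le K\int_Ue(V)\,dx
\end{equation}
for all open $U\subset G$ and all $V\in H^1(U;\oM)$ with $V-Q\in H^1_0(U;\sS_0)$.

Let $\Gamma$ be a closed Lipschitz curve of length $L$, and let $q\in H^1(\Gamma;\oM)$ with $g(q)\in L^1(\Gamma)$. Then $q\in\sM$ almost everywhere, so its mean $P$ lies in $\sM$. The inequalities of Jensen and Wirtinger read
\begin{equation}\label{JW}
L\,g(P)\le\int_\Gamma g(q)\,ds,\qquad
\int_\Gamma|q-P|^2\,ds\le\Big(\frac L{2\pi}\Big)^2\int_\Gamma|q'|^2\,ds .
\end{equation}
We extend $q$ to the inside of $\Gamma$ by interpolating linearly between $q$ and $P$.

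\begin{lemma}\label{cone}
Let $U$ be open and convex with $B_{\rho/2}(p)\subset U\subset B_{2\rho}(p)$, and let $q$ be as above on $\Gamma=\partial U$. Then $q$ is the trace of some $V\in H^1(U;\oM)$ with
\[
\int_Ue(V)\,dx\le81\rho\int_{\partial U}[1+2|q'|^2+g(q)]\,ds .
\]
\end{lemma}

\begin{proof}
Take $p=0$, and let $\gamma(s)$ parametrize $\partial U$ by arc length, with outer normal $\nu(s)$. By convexity, $L\le4\pi\rho$ and $h:=\gamma\cdot\nu\in[\rho/2,2\rho]$. Define the continuous function
\[
V(t\gamma(s))=(1-t)P+t\,q(s),\qquad0\le t\le1 .
\]
It takes values in $\oM$, and $g(V)\le g(P)+g(q)$. Differentiating in $t$ and $s$ gives $(\gamma\cdot\nabla)V=q-P$ and $(\gamma'\cdot\nabla)V=q'$. Since $h\nu=\gamma-(\gamma\cdot\gamma')\gamma'$, we get $|\nabla V|\le5|q'|+2\rho^{-1}|q-P|$. The area element is $t\,h\,dt\,ds$, so
\[
\int_Ue(V)\,dx\le\rho\int_{\partial U}\big[1+2(5|q'|+2\rho^{-1}|q-P|)^2+g(P)+g(q)\big]\,ds .
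\]
Now apply \eqref{JW}, which gives in particular $\|q-P\|_{L^2}\le2\rho\|q'\|_{L^2}$.
\end{proof}

The next lemma treats the interior and a flat boundary at the same time. Let $H$ be either $\bR^2$ or $\{x_2>0\}$, and put $D_R=B_R(0)\cap H$.

\begin{lemma}\label{holder}
Let $Q\in H^1(D_{2R};\oM)$ satisfy \eqref{quasi} on $G=D_{2R}$, with $e(Q)\in L^1(G)$. If $H=\bR^2$, put $N=0$. Otherwise assume that $Q$ has a Lipschitz trace $q_0(x_1)$ on $\{x_2=0\}$ and that
\[
N:=\int_{-2R}^{2R}[1+2|q_0'|^2+g(q_0)]\,dx_1<\infty .
\]
Then, with $2\sigma=(81K+1)^{-1}$, we have for $x,y\in D_R$
\[
|Q(x)-Q(y)|\le C(\sigma)\Big(\int_{D_{2R}}e(Q)\,dx+NR\Big)^{1/2}\Big(\frac{|x-y|}R\Big)^\sigma .
\]
\end{lemma}

\begin{proof}
Fix $x_0\in B_R(0)\cap\overline H$. For $0<\rho\le R$ set
\[
U_\rho=B_\rho(x_0)\cap H,\qquad E(\rho)=\int_{U_\rho}e(Q)\,dx .
\]
The set $U_\rho$ satisfies the hypothesis of Lemma \ref{cone} with $p=x_0+(0,\rho/2)$. The function $E$ is absolutely continuous. For almost every $\rho$ we have $E'(\rho)=\int_{\partial B_\rho(x_0)\cap H}e(Q)\,ds$, and the trace of $Q$ lies in $H^1(\partial U_\rho)$. (To see that it is continuous at the corners, extend $Q$ by $q_0(x_1)$ for $x_2<0$ and restrict this $H^1$ function to circles.) Thus \eqref{quasi} and Lemma \ref{cone} give
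\[
E(\rho)\le81K\rho\,(E'(\rho)+N).
\]
It follows that $W(\rho)=E(\rho)+N\rho$ satisfies $2\sigma W\le\rho W'$, so $\rho^{-2\sigma}W(\rho)$ is nondecreasing. Hence
\[
\int_{U_\rho}|\nabla Q|^2\,dx\le\Big(\frac\rho R\Big)^{2\sigma}\Big(\int_{D_{2R}}e(Q)\,dx+NR\Big).
\]
We conclude with Morrey's Dirichlet growth theorem (see \cite[Ch.~III]{G}): if $u\in H^1(B_{2R})$ and $\int_{B_\rho(x_0)}|\nabla u|^2\le A^2(\rho/R)^{2\sigma}$ for all $x_0\in B_R$ and $\rho\le R$, then $|u(x)-u(y)|\le C(\sigma)A(|x-y|/R)^\sigma$ on $B_R$. We apply it to $Q$, or to the even reflection of $Q$ when $H$ is a half-plane.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Use Lemma \ref{holder} with $H=\bR^2$ and $R=r$. By \eqref{compare},
\[
\int_{B_{2r}}e(Q)\,dx\le C\,(\sF^+(Q;B_{2r})+1),
\]
and $|Q|\le1\le r_0^\sigma r^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
There is $\rho_0=\rho_0(\Omega)>0$ with the following property. For each $z\in\partial\Omega$, in suitable orthonormal coordinates centered at $z$, the domain $\Omega$ agrees in $B_{\rho_0}(z)$ with $\{x_2>\psi(x_1)\}$, where $\psi(0)=0$ and $|\psi'|\le1$ on $\bR$. The map $\Phi(x)=(x_1,x_2-\psi(x_1))$ and its inverse are $2$-Lipschitz and preserve area. Hence $Q\circ\Phi^{-1}$ satisfies \eqref{quasi} with $16K$ in place of $K$. We use this larger constant to define $\sigma$.

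Let $R=\frac15\min(r,\rho_0)$, which is comparable to $r$ because $r\le r_1$. Take $x,y\in\Omega\cap B_r$. We claim that
\[
|Q(x)-Q(y)|\le C\Big(\int_{\Omega\cap B_{2r}}e(Q)\,dx+1\Big)^{1/2}\Big(\frac{|x-y|}R\Big)^\sigma .
\]
If $|x-y|\ge R/8$, this holds because $|Q|\le1$. Suppose $|x-y|<R/8$. If $\dist(x,\partial\Omega)\ge R/4$, apply Lemma \ref{holder} on the disk $B_{R/4}(x)\subset\Omega\cap B_{2r}$. Otherwise choose $z\in\partial\Omega$ with $|x-z|<R/4$. Then $\Phi(x),\Phi(y)\in D_R$ and
\[
\Phi^{-1}(D_{2R})\subset\Omega\cap B_{4R}(z)\subset\Omega\cap B_{2r}.
\]
So Lemma \ref{holder} applies to $Q\circ\Phi^{-1}$, and \eqref{data} bounds $N$ in terms of $\Omega$, $Q_0$ and $\kappa$. This proves the claim, and the theorem follows from \eqref{compare} as before.
\end{proof}

\section{Analysis of $\Lambda(Q)$}

With $k,l$ now running over $\{1,2\}$, the density \eqref{model} has the form
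\begin{equation}\label{form}
f_e(Q,\nabla Q)=a^{kl}(Q)\,\partial_kQ\cdot\partial_lQ+b^k(Q)\cdot\partial_kQ .
\end{equation}
Here $a^{kl}(Q)=L_1\delta_{kl}+L_5Q_{kl}$, and the maps $b^k:\sS_0\to\sS_0$ are linear. By \eqref{elliptic} the symmetric matrix $a=(a^{kl})$ is uniformly positive definite on $\oM$, so \eqref{growth} holds. In the next lemma we allow any polynomials $a$ and $b$ such that $a$ is symmetric and positive definite on $\oM$. This class is preserved by linear changes of the variable $x$.

We first record the variation of the regular part of the energy. For $Q\in H^1(G;\oM)$ and $\varphi\in H^1_0\cap L^\infty(G;\sS_0)$, the function
\[
J(t)=\int_G\big[f_e(Q+t\varphi,\nabla Q+t\nabla\varphi)-\kappa|Q+t\varphi|^2\big]\,dx
\]
is a polynomial in $t$. After integrating the term $b^k(Q)\cdot\partial_k\varphi$ by parts, we obtain
\begin{equation}\label{first}
J'(0)=\int_G\big[2a^{kl}(Q)\,\partial_kQ\cdot\partial_l\varphi+Z\cdot\varphi\big]\,dx ,
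\end{equation}
where $Z=Z(Q,\nabla Q)\in\sS_0$ is the polynomial defined by
\begin{align*}
Z\cdot\varphi={}&Da^{kl}(Q)[\varphi]\;\partial_kQ\cdot\partial_lQ+Db^k(Q)[\varphi]\cdot\partial_kQ\\
&-Db^k(Q)[\partial_kQ]\cdot\varphi-2\kappa\,Q\cdot\varphi .
\end{align*}
In particular $|Z|\le C(1+|\nabla Q|^2)\le C\,e(Q)$.

\begin{lemma}[Monotonicity formula]\label{mono}
Let $f_e$ have the form \eqref{form}, and let $Q$ be a finite energy local minimizer on $B_R=B_R(0)$. Assume that $a(Q(0))=I$ and $|Q(x)-Q(0)|\le A|x|^\sigma$ on $B_R$. Then
\[
r\longmapsto\frac{\exp(C_0r^\sigma)}{r^2}\int_{B_r}e(Q)\,dx
\]
is nondecreasing on $(0,R]$, where $C_0$ depends only on $A$, $\sigma$, $\kappa$ and the $C^1(\oM)$ norms of $a$ and $b$.
\end{lemma}

\begin{proof}
Let $P\in\sM$, let $0\le\eta\le1$ be a Lipschitz function with compact support in $B_R$, and put $\varphi=\eta(P-Q)$. For $0<t<1$ the function $Q+t\varphi=(1-t\eta)Q+t\eta P$ takes values in $\oM$, and
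\[
g(Q+t\varphi)-g(Q)\le t\eta\,(g(P)-g(Q)).
\]
By minimality, $0\le J(t)-J(0)+t\int\eta\,(g(P)-g(Q))\,dx$. Divide by $t$, let $t\downarrow0$, and use \eqref{first}. Writing $a^{kl}$ for $a^{kl}(Q)$, we get
\begin{align*}
\int\eta\,[2a^{kl}\partial_kQ\cdot\partial_lQ+g(Q)]\,dx\le{}&\int\eta\,[g(P)+Z\cdot(P-Q)]\,dx\\
&+2\int a^{kl}\partial_l\eta\;\partial_kQ\cdot(P-Q)\,dx .
\end{align*}
Take $\eta=\min\{1,(r-|x|)^+/\epsilon\}$ and let $\epsilon\downarrow0$. For almost every $r<R$,
\begin{equation}\label{key}
\begin{split}
\int_{B_r}[2a^{kl}\partial_kQ\cdot\partial_lQ+g(Q)]\,dx\le{}&\pi r^2g(P)+\int_{B_r}Z\cdot(P-Q)\,dx\\
&+2\int_{\partial B_r}a^{kl}\nu_l\,\partial_kQ\cdot(Q-P)\,ds .
\end{split}
\end{equation}
The boundary integrand is affine in $P$, so the exceptional set of radii can be chosen independently of $P$.

Put $E(r)=\int_{B_r}e(Q)\,dx$. For almost every $r$ we also have $Q\in H^1(\partial B_r)$ and $E'(r)=\int_{\partial B_r}e(Q)\,ds<\infty$. For such $r$ let $P$ be the mean of $Q$ on $\partial B_r$, and let $\partial_\tau$ denote the tangential derivative. By \eqref{JW},
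\begin{align*}
\pi r^2(1+g(P))&\le\frac r2\int_{\partial B_r}[1+g(Q)]\,ds,\\
2\int_{\partial B_r}\partial_\nu Q\cdot(Q-P)\,ds
&\le r\int_{\partial B_r}\big[|\partial_\nu Q|^2+r^{-2}|Q-P|^2\big]\,ds\\
&\le r\int_{\partial B_r}\big[|\partial_\nu Q|^2+|\partial_\tau Q|^2\big]\,ds .
\end{align*}
The two right sides add up to exactly $\frac r2E'(r)$.

On $\overline B_r$ we have $|a(Q)-I|+|Q-P|\le Cr^\sigma$. Therefore replacing $a$ by $I$ on the left of \eqref{key} and dropping the term containing $Z$ costs at most $Cr^\sigma E(r)$. Replacing $a$ by $I$ in the boundary term costs at most
\[
Cr^\sigma\int_{\partial B_r}|\nabla Q|\,|Q-P|\,ds\le Cr^{1+\sigma}E'(r),
\]
by the Cauchy--Schwarz inequality and \eqref{JW}. Adding $\pi r^2$ to both sides of \eqref{key}, we arrive at
\[
(1-Cr^\sigma)\,E(r)\le(1+Cr^\sigma)\,\frac r2\,E'(r).
\]
Since $E>0$ and $\frac{1-s}{1+s}\ge1-2s$ for $s\ge0$, this gives $(\log E)'\ge2/r-4Cr^{\sigma-1}$ almost everywhere. Integrating proves the lemma with $C_0=4C/\sigma$.
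\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $B'$ be a disk with closure in $B$. By Theorem 1, $Q$ is of class $C^\sigma$ on a neighborhood of $\overline{B'}$. Given $x_0\in B'$, substitute $x=x_0+Ty$ with $T=a(Q(x_0))^{1/2}$. This multiplies the energy by a constant and replaces $a$ by $T^{-1}aT^{-1}$, which equals $I$ at $Q(x_0)$. The matrices $T$ and $T^{-1}$ are bounded independently of $x_0$. Hence Lemma \ref{mono} applies to $Q(x_0+Ty)$, with $R$ and $C_0$ independent of $x_0$. Returning to the variable $x$, we find
\[
\frac1{\pi r^2}\int_{B_r(x_0)}[2|\nabla Q|^2+g(Q)]\,dx\le C\int_Be(Q)\,dx=:C_1<\infty
\]
for all small $r$, where $C_1$ does not depend on $x_0\in B'$.

Let $r\downarrow0$. As $g(Q)$ is continuous with values in $[0,\infty]$, we get $g(Q(x_0))\le C_1$ at \emph{every} $x_0\in B'$. So $Q(B')$ lies in the compact subset $\{g\le C_1\}$ of $\sM$. Since $B'$ was arbitrary, $\Lambda(Q)\cap B=\emptyset$. By Lebesgue's differentiation theorem we also have $2|\nabla Q|^2\le C_1$ almost everywhere in $B'$, so $Q$ is Lipschitz there.

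It remains to prove smoothness. Small variations of either sign are now admissible in $B'$, and \eqref{first} yields the weak equation
\[
2\,\partial_l\big(a^{kl}(Q)\,\partial_kQ\big)=Z(Q,\nabla Q)+Dg(Q).
\]
Thus each component $u$ of $Q$ solves a scalar uniformly elliptic equation $\partial_l(a^{kl}\partial_ku)=w$ with Lipschitz coefficients and bounded $w$. We use interior Schauder theory \cite[Chs.~6 and 8]{GT}: for $0<\alpha<1$, a weak solution is locally $C^{1,\alpha}$ if $a\in C^{0,\alpha}$ and $w\in L^\infty$, and locally $C^{m+1,\alpha}$ if $a\in C^{m,\alpha}$ and $w\in C^{m-1,\alpha}$ with $m\ge1$. The first statement gives $Q\in C^{1,\alpha}_{\rm loc}(B')$. The second shows that $Q\in C^{m,\alpha}_{\rm loc}(B')$ implies $Q\in C^{m+1,\alpha}_{\rm loc}(B')$. Hence $Q\in C^\infty(B)$.
\end{proof}

\end{document}
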